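# A short proof of the Pan–Sun theorem on consecutive primes and Legendre symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a positive integer $m$ and two signs $\delta_1,\delta_2$. H. Pan and Z.-W. Sun proved that there are infinitely many strings of $m+1$ consecutive primes, of diameter bounded in terms of $m$, in which any two members $p<p'$ satisfy $(\frac{p}{p'})=\delta_1$ and $(\frac{p'}{p})=\delta_2$. We give a short deduction of this from the Maynard–Tao theorem. The point is that any two nearby primes in one explicit residue class automatically have the required Legendre symbols.

2020 *Mathematics Subject Classification*. Primary 11N05; Secondary 11A15, 11A41.

## 1. Introduction

Write $p_1<p_2<\cdots$ for the sequence of all primes. In a major step towards the twin prime conjecture, Y. Zhang [Z] showed that $p_{n+1}-p_n$ does not tend to infinity. Soon afterwards J. Maynard [M1] and, independently, T. Tao extended this to any fixed number of primes.

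**Theorem 1.1** (Maynard–Tao). *The quantity $\liminf_{n\to\infty}(p_{n+m}-p_n)$ is finite for every $m\in\mathbb Z^+=\{1,2,3,\ldots\}$.*

D.K.L. Shiu [S] had shown that each reduced residue class contains arbitrarily long strings of consecutive primes. Using the work of Maynard and Tao, T. Freiberg [F] found such strings of bounded diameter. W.D. Banks, T. Freiberg and C.L. Turnage-Butterbaugh [BFTB, Corollary 3] then obtained the following sharper form.

**Theorem 1.2** (Banks–Freiberg–Turnage-Butterbaugh). *For each $m\in\mathbb Z^+$ there is a constant $B_m$ with the following property. If $a$ and $q\ge3$ are coprime integers, then*
$$p_n\equiv\cdots\equiv p_{n+m}\equiv a\pmod q\quad\text{and}\quad p_{n+m}-p_n\le B_mq$$
*for infinitely many $n$.*

Our purpose is to give a simpler proof of the main theorem of H. Pan and Z.-W. Sun [PS, Theorem 1.3].

**Theorem 1.3** (Pan–Sun). *For each $m\in\mathbb Z^+$ there is a constant $C_m>0$ with the following property. Given $\delta_1,\delta_2\in\{1,-1\}$, infinitely many integers $n>1$ satisfy both $p_{n+m}-p_n\le C_m$ and*
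$$\left(\frac{p_{n+i}}{p_{n+j}}\right)=\delta_1,\qquad\left(\frac{p_{n+j}}{p_{n+i}}\right)=\delta_2\qquad(0\le i<j\le m).\tag{1.1}$$

*Remark* 1.4. (a) As noted in [PS, Remark 1.4(a)], one may also ask that each difference $p_{n+j}-p_{n+i}$ be divisible exactly once by some prime greater than $2m+1$. Our proof gives this too, with the same prime for all pairs $i<j$.

(b) The paper [PS] also contains a separate result on primitive roots, conditional on the Generalized Riemann Hypothesis. We do not treat that result here.

Pan and Sun work with primes congruent to $\delta_1\delta_2$ modulo $8$ and modulo all small primes, and they fix the sign of $(\frac{p'}p)=(\frac{p'-p}p)$ by means of a large prime factor of $p'-p$. We keep both ideas. In their proof, however, every pair has its own large prime. They build an admissible set by induction, so that each difference has a large simple prime factor and no two differences share a large prime factor. They then select, by counting, a suitable residue class modulo every large prime dividing a difference.

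We observe that a single prime $\ell$ can serve all pairs. Take the shifts $q,2q,\ldots,kq$ with $q=k!\,\ell$. Every difference is then $\ell$ times a product of primes not exceeding $k$, so two explicit congruences determine all the symbols. Neither the inductive construction nor the selection of residue classes is needed.

*Example* 1.5. Take $k=4$ and $\ell=7$, so that $q=168$. By Lemma 2.2 below, if two primes $p<p'\le p+4q$ both lie in the class
$$1,\quad 71,\quad 97\quad\text{or}\quad167\pmod{168},$$
then $\big((\frac p{p'}),(\frac{p'}p)\big)$ equals $(1,1)$, $(1,-1)$, $(-1,-1)$ or $(-1,1)$ respectively. The pairs $(337,673)$, $(71,239)$, $(97,433)$ and $(167,503)$ illustrate the four cases.

Shifts in arithmetic progression have been used in related problems, by P. Pollack [P] for primes with a given primitive root, and by K. Gyarmati [Gy] for consecutive primes whose differences are all perfect powers. The congruences which make our primes consecutive are those of [BFTB], and they are also used in [PS]. We include that short argument in full.

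The next section proves Theorem 1.3 from the Maynard–Tao theorem for linear forms, quadratic reciprocity and the Chinese Remainder Theorem. As in [PS], some input on bounded gaps is unavoidable, since Theorem 1.3 contains Theorem 1.1.

The letters $p,p',r,\ell$ are reserved for primes, and $(\frac{\cdot}{p})$ is the Legendre symbol.

## 2. Proof of Theorem 1.3

Distinct linear forms $L_1(x),\ldots,L_k(x)$ with positive integer coefficients are called *admissible* if for every prime $p$ there is an integer $x$ with $p\nmid L_1(x)\cdots L_k(x)$. We use the following standard form of the Maynard–Tao theorem. It is stated in [M1, Section 1] and [BFTB, Section 1], and is contained in [M2, Theorem 3.4].

**Lemma 2.1** (Maynard–Tao). *For each $m\in\mathbb Z^+$ there is an integer $k_m$ with the following property. If $k\ge k_m$ and $L_1,\ldots,L_k$ are admissible, then for infinitely many $x\in\mathbb Z^+$ at least $m+1$ of the numbers $L_1(x),\ldots,L_k(x)$ are prime.*

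**Lemma 2.2.** *Let $k\ge4$ be an integer, let $\ell>k$ be a prime with $\ell\equiv3\pmod 4$, and let $\delta_1,\delta_2\in\{1,-1\}$. Suppose that $p$ is a prime with*
$$p\equiv\delta_1\delta_2\pmod{k!}\quad\text{and}\quad p\equiv\delta_1\pmod\ell,\tag{2.1}$$
*and that $p'=p+d\,k!\,\ell$ is also prime, where $d\in\{1,\ldots,k\}$. Then*
$$\left(\frac p{p'}\right)=\delta_1\quad\text{and}\quad\left(\frac{p'}p\right)=\delta_2.$$

*Proof.* Put $\delta=\delta_1\delta_2$, and note that $p\nmid k!\,\ell$ by (2.1). Since $8\mid k!$, we have $p\equiv\delta\pmod 8$. Hence $(\frac2p)=1$, and the law of quadratic reciprocity reads
$$\left(\frac rp\right)=\left(\frac{\delta p}r\right)\quad\text{for every odd prime }r\ne p.\tag{2.2}$$

By (2.1) we have $\delta p\equiv1\pmod{k!}$ and $\delta p\equiv\delta_2\pmod\ell$. So (2.2) gives $(\frac rp)=1$ for every odd prime $r\le k$. It also gives $(\frac\ell p)=(\frac{\delta_2}\ell)=\delta_2$, because $\ell\equiv3\pmod4$. As $d\,k!$ has no prime factor greater than $k$, it follows that
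$$\left(\frac{p'}p\right)=\left(\frac{d\,k!}p\right)\left(\frac\ell p\right)=\delta_2.$$
Finally $p\equiv p'\equiv\delta\pmod4$, so reciprocity yields $(\frac p{p'})=\delta(\frac{p'}p)=\delta_1$. $\square$

*Proof of Theorem 1.3.* Let $k=\max\{k_m,2m+2\}$, let $\ell$ be the least prime greater than $k$ with $\ell\equiv3\pmod4$, and put
$$q=k!\,\ell,\qquad C_m=kq.$$
These numbers depend only on $m$.

Let $T$ be the set of integers $t\in[1,kq]$ not divisible by $q$, and pick distinct primes $r_t>kq$ for $t\in T$. The Chinese Remainder Theorem provides $b\in\mathbb Z^+$ with
$$b\equiv\delta_1\delta_2\pmod{k!},\qquad b\equiv\delta_1\pmod\ell,\qquad b\equiv-t\pmod{r_t}\quad(t\in T).$$
Set $W=q\prod_{t\in T}r_t$ and
$$L_s(x)=Wx+b+sq\qquad(s=1,\ldots,k).$$

These forms are admissible. Indeed, if $p\mid q$, then $L_s(x)\equiv b\equiv\pm1\pmod p$. If $p=r_t$, then $L_s(x)\equiv sq-t\not\equiv0\pmod p$, since $0<|sq-t|<kq<r_t$. Any other prime $p$ exceeds $k$ and does not divide $W$, so $L_1(x)\cdots L_k(x)$ has at most $k<p$ roots modulo $p$.

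By Lemma 2.1, there are infinitely many $x\in\mathbb Z^+$ for which at least $m+1$ of the $L_s(x)$ are prime. For such an $x$, consider the block of consecutive integers
$$Wx+b+t\qquad(t=1,\ldots,kq).$$
The terms with $q\mid t$ are exactly the $L_s(x)$. A term with $t\in T$ is composite, being a multiple of $r_t$ larger than $r_t$. Hence the block contains $m+1$ consecutive primes $p_n,\ldots,p_{n+m}$, all among the $L_s(x)$, and $p_{n+m}-p_n\le C_m$.

Each of these primes satisfies (2.1), and any two of them differ by $d\,k!\,\ell$ for some integer $d$ with $1\le d<k$. So (1.1) follows from Lemma 2.2. Since $p_n>Wx$ and $x$ can be arbitrarily large, we obtain infinitely many such $n>1$. $\square$

*Remark* 2.3. (a) The prime $\ell>k>2m+1$ divides each difference $d\,k!\,\ell$ exactly once. This proves the assertion in Remark 1.4(a).

(b) A reader willing to quote Theorem 1.2 needs only Lemma 2.2. Choose an integer $k\ge\max\{B_m,4\}$ and a prime $\ell$ as in that lemma, and apply Theorem 1.2 to the reduced class modulo $k!\,\ell$ defined by (2.1). Every string so obtained satisfies (1.1).

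## References

[BFTB] W.D. Banks, T. Freiberg and C.L. Turnage-Butterbaugh, *Consecutive primes in tuples*, Acta Arith. **167** (2015), 261–266.

[F] T. Freiberg, *A note on the theorem of Maynard and Tao*, preprint (2013), arXiv:1311.5319.

[Gy] K. Gyarmati, *Bounded gaps and perfect power gaps in sequences of consecutive primes*, preprint (2026), arXiv:2602.07558.

[M1] J. Maynard, *Small gaps between primes*, Ann. of Math. **181** (2015), 383–413.

[M2] J. Maynard, *Dense clusters of primes in subsets*, Compos. Math. **152** (2016), 1517–1554.

[PS] H. Pan and Z.-W. Sun, *Consecutive primes and Legendre symbols*, Acta Arith. **190** (2019), 209–220.

[P] P. Pollack, *Bounded gaps between primes with a given primitive root*, Algebra Number Theory **8** (2014), 1769–1786.

[S] D.K.L. Shiu, *Strings of congruent primes*, J. London Math. Soc. **61** (2000), 359–373.

[Z] Y. Zhang, *Bounded gaps between primes*, Ann. of Math. **179** (2014), 1121–1174.
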